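\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{Sharp Bounds for Overlap Violations in External Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target population often contains units that could never have entered an experiment. \citet{huang2024overlap} expresses the resulting bias through the proportion of omitted units and the share of treatment effect variation that omission explains. That result requires omission to be independent of the observed covariates, and it involves a variance ratio that must be guessed. We remove the independence assumption and derive the sharp identified set for the target average treatment effect. For unbounded outcomes, each endpoint is the value of a one-dimensional convex program. For bounded outcomes, the variance ratio can be dropped as well. We also give the best possible bound in terms of variance summaries, which shows that the overlap robustness value can be much smaller than its value under independence. Finally, for bounded outcomes and known weights, we determine the narrowest interval to which an honest confidence interval can converge, and we construct a procedure that converges to it.
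\end{abstract}

\section{Introduction}

Extending an experimental result to a target population requires that every kind of unit in the target could have appeared in the experiment. Eligibility rules, screening and self-selection routinely break this overlap condition. Reweighting cannot repair the damage, so researchers need to know how far the unrepresented units could move the estimate.

\citet{huang2024overlap} answers this question with a bias formula in two standardized parameters: the proportion $p$ of omitted units, and the squared correlation between omission and the individual treatment effect. The formula assumes that omission is independent of the observed covariates. This excludes every violation that is visible in the data, such as an age restriction. It also excludes hidden barriers to entry that are more common in some demographic groups than in others. A third parameter, the ratio of effect variances between omitted and included units, must also be supplied.

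This paper makes three contributions. First, we find the sharp identified set for the target effect when omission may depend on the covariates in any way (Theorem~\ref{thm:main}). The result covers observed and hidden violations together. For bounded outcomes it needs only the two standardized parameters. An extension allows conditional ignorability to fail at the same time (Theorem~\ref{thm:ext}).

Second, we quantify the cost of dropping independence. Theorem~\ref{thm:summary} gives a closed-form bound on the bias that cannot be improved from variance summaries alone. For a small standardized effect $a$, the robustness value that these summaries guarantee is of order $a^2$, whereas under independence it is of order $a$.

Third, we characterize what a finite sample can certify (Theorem~\ref{thm:ci}). With continuous covariates and no smoothness assumption, every honest confidence interval must reach the endpoints of an explicit set that can be wider than the identified set. We construct an honest interval that converges to this wider set. Under any known modulus of continuity, a variant converges to the identified set itself.

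Section 2 gives the setting, related work and a running example. Section 3 derives the sharp bounds. Section 4 treats robustness values and confidence intervals, and Section 5 concludes. Extensions and all proofs are in the Appendix.

\section{Background}

\subsection{Notation and Assumptions}

Each unit has covariates $X\in\R^d$, potential outcomes $Y(0),Y(1)$, and treatment effect $\tau=Y(1)-Y(0)$. Let $P$ denote the distribution of units in the experiment and $Q$ their distribution in the target population. Treatment $T$ is assigned independently of $(X,Y(0),Y(1))$, with $\Pr(T=t)=e_t>0$, and we observe $Y=Y(T)$. In the target we observe only $X$. The \emph{observed law} therefore consists of the covariate distributions $P_X,Q_X$ and the conditional distribution functions $F_t(\cdot\mid x)$ of $Y(t)$ under $P$. The estimand is the target population average treatment effect (T-PATE),
\[
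\theta=\E_Q(\tau).
\]
We call the outcomes \emph{bounded} if they are known to lie in a compact interval in both populations, rescaled to $[0,1]$. We call them \emph{unbounded} if no range is assumed.

Each target unit also carries a possibly latent indicator $V$. Units with $V=1$ are \emph{omitted}: they could not have entered the experiment. Units with $V=0$ are \emph{included}, and form the transportable population of \citet{huang2024overlap}.

\begin{assumption}[Overlap and Ignorability for Included Units]\label{as:main}
The distribution of $X$ given $V=0$ under $Q$ is absolutely continuous with respect to $P_X$. The conditional distribution of $\tau$ given $(X,V=0)$ under $Q$ equals that of $\tau$ given $X$ under $P$.
\end{assumption}

By the Lebesgue decomposition there is a Borel set $A$, unique up to $Q_X$-null sets, such that $P_X(A)=1$ and the restriction of $Q_X$ to $A$ has a density $w$ with respect to $P_X$. The observed overlap violation is $p_0=Q_X(A^c)$. Assumption~\ref{as:main} forces $V=1$ outside $A$. Throughout, we assume $\int_A\int y^2F_t(dy\mid x)\,Q_X(dx)<\infty$ for $t=0,1$.

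Write $p=Q(V=1)$ and $q=1-p$. Let $\mu_v$ and $\sigma_v^2$ be the mean and variance of $\tau$ given $V=v$ under $Q$. Let $R^2_{\tau\sim V}=\cor_Q(\tau,V)^2$, set to zero if $\tau$ is constant, and let $C_\sigma=\sigma_1^2/\sigma_0^2$. Theorem 3.1 of \citet{huang2024overlap} states that if, in addition, $V$ is independent of $X$, then the absolute bias of the weighted estimator is
\begin{equation}\label{eq:huang}
\sqrt{\frac{R^2_{\tau\sim V}}{1-R^2_{\tau\sim V}}\Big(1+C_\sigma\frac pq\Big)\,p\,\var_w(\tau)}.
\end{equation}
Here $\var_w(\tau)$ is the variance of $\tau$ in the reweighted experiment, which is replaced in practice by a Fr\'echet--Hoeffding upper bound. Independence is what makes the reweighted experiment resemble the included units. Without it, neither $\mu_0$ nor $\sigma_0$ is recovered by reweighting.

Most other sensitivity analyses for external validity keep overlap and relax ignorability \citep{nie2021,asiaee2026sharp,asiaee2026ovb}, or restrict the effects of site-level variables \citep{boyarsky2026}. Work on limited overlap in observational studies bounds the contribution of an observable region through the range or the smoothness of the outcomes \citep{susmann2025,ma2025}. \citet{jeong2020} and \citet{kallus2022} study the worst average effect over covariate-defined subpopulations of a given size, which is the case $R^2_{\tau\sim V}=0$ below. Sharp bounds on the variance of $\tau$ in a fixed population are due to \citet{aronow2014} and, with covariates, \citet{wang2020} and \citet{ji2023}. Our problem differs in that the subpopulation and the joint distribution of potential outcomes are both unknown, and the subpopulation determines the mean and the variance at once. To our knowledge, its identified set has not been derived before.

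\subsection{Motivating Example: Cash Transfers in Uganda}

\citet{huang2024overlap} generalizes the cash transfer experiment of \citet{blattman2014} to the population of Northern Uganda. The weighted estimates are 207 hours of vocational training and 7,220 UGX of earnings. The reported overlap robustness values are $0.37$ and $0.18$. Independence is hard to defend here. The same paper reports that about 54\% of the target lies outside the age range of the experiment, and when $p_0>0$, independence of $V$ and $X$ would force $p=1$.

Independence matters even when $p_0=0$. Let $X$ be Bernoulli$(1/2)$ in both populations, and let $Y(0)=0$ and $Y(1)=4X-1$ in the experiment and among included units. The weighted estimator converges to $1$. Suppose that two thirds of the target units with $X=1$ are omitted, and no others. The included units then have $X=1$ with probability $1/4$, so $\mu_0=0$. If the omitted units have the same distribution of effects as the included ones, then $R^2_{\tau\sim V}=0$, $C_\sigma=1$ and $\theta=0$. Formula \eqref{eq:huang} gives zero, although the entire estimate is bias.

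\section{Sharp Bounds under Overlap Violations}

\subsection{Formalizing the Sensitivity Model}

We keep the parameters of \eqref{eq:huang}, and read the last two as upper bounds.

\begin{definition}[Sensitivity Model and Identified Set]\label{def:model}
Fix $p\in(0,1)$ with $p\ge p_0$, $\rho\in[0,1]$ and $C\in[0,\infty]$. The model $\cM(p,\rho,C)$ consists of all pairs $(P,Q)$ that satisfy Assumption~\ref{as:main}, have $\E_Q(\tau^2)<\infty$, and obey
\[
Q(V=1)=p,\qquad R^2_{\tau\sim V}\le\rho,\qquad \sigma_1^2\le C\sigma_0^2 .
\]
The last restriction is void if $C=\infty$. The identified set $\Theta(p,\rho,C)$ is the set of values of $\theta$ over all pairs in the model that produce the given observed law.
\end{definition}

The observed law enters our bounds through one function. For $x\in A$ and $u\in(0,1)$, let
\[
D(x,u)=F_1^{-1}(u\mid x)-F_0^{-1}(1-u\mid x),
\]
and set $D=0$ outside $A$. This is the treatment effect when the two potential outcomes are ranked in opposite orders. An expectation without a subscript refers to $X\sim Q_X$ and an independent uniform variable $\xi$, and $D$ stands for $D(X,\xi)$. Define
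\[
m(X)=\E(D\mid X),\qquad s^2(X)=\var(D\mid X),\qquad g_c(x)=\{m(x)-c\}^2+s^2(x).
\]
Thus $m$ is the conditional average treatment effect, and $s^2$ is the largest conditional variance of $\tau$ compatible with the experiment. Finally, for $c\in\R$, let
\begin{equation}\label{eq:G}
G(c)=\min_{\lambda\in\R}\Big\{\lambda+\frac1q\,\E\big[\one_A(X)\{g_c(X)-\lambda\}_+\big]\Big\}.
\end{equation}
This is the average of $g_c(X)$ over the share $q$ of the target, within $A$, on which $g_c$ is largest.

\subsection{The Identified Set}

We first record the values of $\theta$ that would be possible if the included units were known to have mean $\mu$ and standard deviation $\sigma$. Let
\[
\kappa=\sqrt{\frac{\rho}{1-\rho}\Big(1+C\frac pq\Big)p}.
\]
We set $\kappa=0$ if $\rho=0$. We set $\kappa=\infty$ if $\rho=1$, or if $\rho>0$ and $C=\infty$, and in that case $[\mu-\kappa\sigma,\mu+\kappa\sigma]$ means $\R$. Define
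\[
I(\mu,\sigma)=
\begin{cases}
[\mu-\kappa\sigma,\ \mu+\kappa\sigma]&\text{for unbounded outcomes},\\[2pt]
[\mu-\kappa\sigma,\ \mu+\kappa\sigma]\cap[\theta_-,\theta_+]\cap[q\mu-p,\ q\mu+p]&\text{for bounded outcomes},
\end{cases}
\]
where, with $\nu=q+\rho p$,
\begin{equation}\label{eq:thetapm}
\theta_\pm=\frac{q\mu\pm\sqrt{\rho p\,\{\nu(q\sigma^2+p)-pq(1-\rho)\mu^2\}}}{\nu}.
\end{equation}
The first interval comes from the variance decomposition behind \eqref{eq:huang}. The main task is to determine which pairs $(\mu,\sigma)$ must be considered. They form an intersection of half-discs.

\begin{theorem}[Sharp Bounds under Overlap Violations]\label{thm:main}
For every observed law and all $(p,\rho,C)$ as in Definition~\ref{def:model},
\begin{equation}\label{eq:main}
\Theta(p,\rho,C)=\bigcup_{(\mu,\sigma)\in K}I(\mu,\sigma),\qquad
K=\big\{(\mu,\sigma):\sigma\ge0,\ (\mu-c)^2+\sigma^2\le G(c)\ \text{for all }c\in\R\big\}.
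\end{equation}
\begin{enumerate}
\item[(a)] For unbounded outcomes and $\kappa<\infty$, the identified set is $[L,U]$, where
\begin{equation}\label{eq:LU}
L=\sup_{c\in\R}\Big\{c-\sqrt{(1+\kappa^2)G(c)}\Big\},\qquad
U=\inf_{c\in\R}\Big\{c+\sqrt{(1+\kappa^2)G(c)}\Big\}.
\end{equation}
The first objective is concave and the second is convex. If $\kappa=\infty$, the identified set is $\R$.
\item[(b)] For bounded outcomes, the identified set is a compact interval $[L,U]$ for every $\rho$ and $C$, including $C=\infty$.
\end{enumerate}
\end{theorem}

Every point of \eqref{eq:main} is attained by a population that reproduces the observed law exactly. Part (a) shows that some restriction on the variance of the omitted effects is unavoidable for unbounded outcomes when $\rho>0$. Part (b) shows that a known outcome range can replace it. Taking $C=\infty$ then gives a sharp analysis in $(p,\rho)$ alone.

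\paragraph{Remark.} If the infimum defining $U$ is attained at $c$, the worst case omits the units outside $A$, followed by those with the smallest values of $\{m(x)-c\}^2+s^2(x)$. The latter fill a half-disc in the $(m,s)$ plane. Ranking units by their conditional average effect alone is generally not enough, because omission also changes the variance of the units that remain.

\subsection{Interpreting the Bounds}

Several familiar analyses are boundary cases of Theorem~\ref{thm:main}. Define
\[
\tau_w=\E(D\mid X\in A),\qquad \bar\sigma^2=\var(D\mid X\in A).
\]
Here $\tau_w$ is the estimand of the weighted estimator after trimming the target to $A$, and $\bar\sigma^2$ is the sharp upper bound on $\var_w(\tau)$.

\paragraph{Example: No Moderation.} If $\rho=0$, the endpoints are the means of $m(X)$ over its lowest and highest shares $q$. These are the worst-case subpopulation effects of \citet{jeong2020}.

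\paragraph{Example: Fully Observed Violations.} If $p=p_0$, then $K=\{\tau_w\}\times[0,\bar\sigma]$. For unbounded outcomes the identified set is $\tau_w\pm\kappa\bar\sigma$. For bounded outcomes and $\rho=1$, it is the worst-case interval $q\tau_w\pm p$ of \citet{manski1989}.

\medskip
For hidden violations, the interval $\tau_w\pm\kappa\bar\sigma$ suggested by \eqref{eq:huang} is too short unless the covariates are uninformative.

\begin{proposition}[When Independence Is Harmless]\label{prop:harmless}
Suppose that outcomes are unbounded, $p_0=0$, $0<\kappa<\infty$ and $\bar\sigma>0$. Then $\Theta(p,\rho,C)\supseteq[\tau_w-\kappa\bar\sigma,\tau_w+\kappa\bar\sigma]$. Equality holds if and only if $m(X)$ and $s(X)$ are both almost surely constant.
\end{proposition}

\subsection{The Role of Treatment Effect Heterogeneity}

Researchers may have only variance summaries instead of the functions $m$ and $s$. Let
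\[
\eta=\frac{\var\{m(X)\mid X\in A\}}{\bar\sigma^2},\qquad r=\frac{p-p_0}{1-p_0},
\]
with $\eta=0$ if $\bar\sigma=0$. Thus $\eta\in[0,1]$ is the share of heterogeneity explained by the covariates, and $r$ is the proportion of omitted units within $A$.

\begin{theorem}[Optimal Bias Bound from Variance Summaries]\label{thm:summary}
Let $\kappa<\infty$. Every $\theta\in\Theta(p,\rho,C)$ satisfies $|\theta-\tau_w|\le B$, where
\begin{equation}\label{eq:B}
B=\frac{\bar\sigma}{\sqrt{1-r}}\times
\begin{cases}
\sqrt{r+\kappa^2}&\text{if }\eta(r+\kappa^2)\ge r,\\[2pt]
\sqrt{r\eta}+\kappa\sqrt{1-\eta}&\text{otherwise}.
\end{cases}
\end{equation}
For unbounded outcomes the bound cannot be improved. For all values of $(\tau_w,\bar\sigma,\eta,p_0)$, some observed law with these values has $U=\tau_w+B$, and another has $L=\tau_w-B$.
\end{theorem}

The bound is nondecreasing in $\bar\sigma$ and $\eta$, so upper bounds may be substituted for either. If $p_0=0$ and nothing is known about $\eta$, the optimal replacement for the bias bound $\kappa\bar\sigma$ is
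\begin{equation}\label{eq:B1}
\bar\sigma\sqrt{\frac{p+\kappa^2}{1-p}}.
\end{equation}
It remains positive at $\rho=0$, as the example of Section 2.2 requires.

\section{Sensitivity Summary Tools}

\subsection{Overlap Robustness Value}

Robustness values \citep{cinelli2020} condense a sensitivity analysis into one number. Suppose that outcomes are unbounded, $p_0=0$, $C=1$ and $\bar\sigma>0$. For a threshold $b^*$, define
\[
\mathrm{ORV}_{b^*}=\inf\{v\in(0,1):b^*\in\Theta(v,v,1)\}.
\]
Since $G$ and $\kappa$ are nondecreasing in the sensitivity parameters, no violation with both $p$ and $R^2_{\tau\sim V}$ below this value, and with $C_\sigma\le 1$, can make the T-PATE equal $b^*$. Let $a=|\tau_w-b^*|/\bar\sigma$. Under independence, \citet{huang2024overlap} obtains the value $a/(1+a)$.

\begin{proposition}[Robustness Value without Independence]\label{prop:orv}
We have $\mathrm{ORV}_{b^*}\ge z/(1+z)$, where $z\ge0$ is the unique solution of
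\begin{equation}\label{eq:cubic}
z+z^2+z^3=a^2 .
\end{equation}
If $\eta$ is known and this solution has $\eta(1+z+z^2)<1$, the bound improves to the one in which $z$ solves
\begin{equation}\label{eq:eta}
\sqrt{\eta z}+z\sqrt{(1-\eta)(1+z)}=a .
\end{equation}
These bounds are the best possible given $a$ and given $(a,\eta)$, respectively.
\end{proposition}

\subsubsection{Illustration on the Cash Transfer Example}

Table~\ref{tab:orv} recovers $a$ from the published robustness values and applies Proposition~\ref{prop:orv}. To isolate the role of independence, we take those rounded values as given, set $p_0=0$, and ignore sampling error. This is not a reanalysis of the experiment. For earnings, the published summary cannot exclude a violation that omits between 4\% and 5\% of the target, explains the same share of effect variation, and removes the effect entirely.

\begin{table}[ht]
\centering
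\begin{tabular}{lccccc}
\toprule
& & & \multicolumn{3}{c}{Without independence}\\
\cmidrule(lr){4-6}
Outcome & $a$ & With independence & $\eta=0$ & $\eta=0.1$ & $\eta$ unknown\\
\midrule
Hours of vocational training & 0.587 & 0.37 & 0.33 & 0.26 & 0.21\\
Cash earnings & 0.220 & 0.18 & 0.17 & 0.10 & 0.04\\
\bottomrule
\end{tabular}
\caption{Robustness values for $b^*=0$ guaranteed by the published summaries.}
\label{tab:orv}
\end{table}

\subsection{Honest Confidence Intervals}

We now suppose that outcomes are bounded, that $P_X$, $Q_X$ and $e_1$ are known, and that $w\le W<\infty$. The data are $n$ independent experimental observations $(X_i,T_i,Y_i)$. An interval $[\hat L,\hat U]$ is \emph{honest} if it contains $\theta$ with probability at least $1-\alpha$ under every pair in $\cM(p,\rho,C)$ with these covariate distributions.

With continuous covariates, a finite sample cannot distinguish noise from a very irregular function of $X$. Omission that depends on $X$ can therefore imitate omission that depends on the outcomes themselves. Accordingly, let
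\[
G^*(c)=\min_{\lambda\in\R}\Big\{\lambda+\frac1q\,\E\big[\one_A(X)\{(D-c)^2-\lambda\}_+\big]\Big\},
\]
and let $[L^*,U^*]$ be the set \eqref{eq:main} with $G^*$ in place of $G$. Jensen's inequality gives $G\le G^*$, so $[L,U]\subseteq[L^*,U^*]$.

\begin{theorem}[Limits of Honest Inference]\label{thm:ci}
In the setting above, the following hold.
\begin{enumerate}
\item[(a)] If $P_X$ has no atoms, then every honest interval satisfies
\[
\Pr(\hat U\ge U^*)\ge1-\alpha\qquad\text{and}\qquad\Pr(\hat L\le L^*)\ge1-\alpha
\]
for every $n$ and every observed law.
\item[(b)] There is an explicit interval that is honest for every $n$ and satisfies $(\hat L,\hat U)\to(L^*,U^*)$ in probability under every observed law.
\item[(c)] Suppose that $A$ is bounded, and restrict the model by
\[
\sum_{t=0}^1\int_0^1|F_t(y\mid x)-F_t(y\mid x')|\,dy\le\omega(\|x-x'\|),\qquad x,x'\in A,
\]
for a known nondecreasing function $\omega$ with $\omega(0+)=0$. Then there is an honest interval with $(\hat L,\hat U)\to(L,U)$ in probability. If $A$ is finite, the restriction is unnecessary. If moreover $s>0$ on $A$, the error is $O_p(n^{-1/2})$.
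\end{enumerate}
\end{theorem}

The gap between the two limits can be large. Take $p_0=0$, $p=1/2$, $\rho=0$ and $Y(0)=0$, with $Y(1)$ a fair coin independent of $X$. Then $[L,U]=\{1/2\}$, while $[L^*,U^*]=[0,1]$. The bound \eqref{eq:B} with $\eta=1$ also holds on $[L^*,U^*]$, so \eqref{eq:B1} and \eqref{eq:cubic} are unaffected by this difficulty.

The proof of (a) adapts the randomization device used in impossibility results for distribution-free inference \citep[e.g.,][]{barber2020}. \citet{tao2026} prove a related impossibility for prediction sets for individual effects.

\section{Conclusion}

We have determined the sharp identified set for the T-PATE in the sensitivity model of \citet{huang2024overlap}, with no restriction on how omission relates to the covariates. For bounded outcomes, the proportion of omitted units and the $R^2$ value suffice. The theory also gives optimal bounds from variance summaries and the exact limit of honest inference.

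Two questions remain open. Our confidence intervals assume known covariate distributions and bounded outcomes, and we have not treated estimated weights. We also make no claim that these intervals are efficient, or that their rates are optimal over smoothness classes.

\appendix

\section{Extensions and Additional Discussion}

\subsection{Partial Independence and Violations of Ignorability}

Let $\underline h\le\overline h$ be known functions from $\R^d$ to $[0,1]$ that vanish outside $A$ and satisfy $\E\underline h(X)\le q\le\E\overline h(X)$. Let $1\le\Lambda<\infty$. We modify Definition~\ref{def:model} in two ways. First, we require
\[
\underline h(X)\le Q(V=0\mid X)\le\overline h(X).
\]
Second, we weaken ignorability in the manner of \citet{tan2006}. The conditional distribution of $\tau$ given $(X,V=0)$ under $Q$ need only have a density in $[1/\Lambda,\Lambda]$ with respect to that of $\tau$ given $X$ under $P$. With $\psi(t)=\max\{\Lambda t,t/\Lambda\}$, define
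\begin{align*}
g^\Lambda_c(x)&=\min_{\lambda\in\R}\Big\{\lambda+\int_0^1\psi\big(\{D(x,u)-c\}^2-\lambda\big)\,du\Big\},\\
G^\Lambda(c)&=\max\big\{\E[h(X)g^\Lambda_c(X)]/q:\ \underline h\le h\le\overline h,\ \E h(X)=q\big\}.
\end{align*}

\begin{theorem}[Sharp Bounds under Joint Violations]\label{thm:ext}
In the modified model, Theorem~\ref{thm:main} holds with $G^\Lambda$ in place of $G$.
\end{theorem}

When $p_0=0$, the choice $\Lambda=1$ and $\underline h=\overline h=q$ imposes independence. For unbounded outcomes it returns $\tau_w\pm\kappa\bar\sigma$, the sharp form of \eqref{eq:huang}.

\subsection{Why Not a Partial $R^2$?}

One might instead bound the share of variation in $\tau$ that $V$ explains after conditioning on $X$. Without further restrictions this gives no information about the omitted units. If $V$ is a function of $X$, its partial $R^2$ is zero whatever their mean effect. When $Q_X$ has no atoms, such a $V$ exists for every $p\ge p_0$.

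\section{Proofs and Derivations}

\subsection{Helpful Lemmas}

Let $\cH^*$ be the set of measurable functions $h(x,u)$ with $0\le h\le\one_A(x)$ and $\E h(X,\xi)=q$. Let $\cH$ consist of those that depend only on $x$. Both sets are convex and weak-$*$ compact in $L^\infty$, and both contain $q\one_A/(1-p_0)$. Our first lemma collects two known facts.

\begin{lemma}[Rearrangement and Tail Means]\label{lem:known}
\begin{enumerate}
\item[(a)] \citep{cambanis1976} If $Y_0,Y_1$ are integrable with distribution functions $F_0,F_1$, and $\varphi$ is convex, then
$\E\varphi(Y_1-Y_0)\le\E\varphi\{F_1^{-1}(\xi)-F_0^{-1}(1-\xi)\}$.
\item[(b)] \citep{ru2002} If $Z=Z(X,\xi)\ge0$ is integrable, then
\[
\max_{h\in\cH^*}\E(hZ)/q=\min_{\lambda\in\R}\big\{\lambda+\E[\one_A(Z-\lambda)_+]/q\big\}.
\]
If $Z$ depends only on $X$, the maximum is attained in $\cH$.
\end{enumerate}
\end{lemma}

Part (b) follows from $hZ\le h\lambda+\one_A(Z-\lambda)_+$. Equality holds when $h=\one_A$ on $\{Z>\lambda\}$ and $h=0$ on $\{Z<\lambda\}$. One chooses $\lambda$, and a constant value of $h$ on $A\cap\{Z=\lambda\}$, so that $\E h=q$.

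\begin{lemma}[Disc Representation]\label{lem:disc}
Let $\cS\subset\R^2$ be nonempty, compact and convex, and let $\Gamma(c)=\max_{(\mu',M)\in\cS}(M-2c\mu'+c^2)$. Then $(\mu-c)^2+\sigma^2\le\Gamma(c)$ for all $c$ if and only if there is $M\ge\mu^2+\sigma^2$ with $(\mu,M)\in\cS$.
\end{lemma}

\begin{proof}
Sufficiency is immediate. If no such $M$ exists, the point $(\mu,\mu^2+\sigma^2)$ lies outside the closed convex set $\cS-\{0\}\times[0,\infty)$. By strict separation, there are $\beta_1\in\R$ and $\beta_2\ge0$ with
\[
\beta_1\mu+\beta_2(\mu^2+\sigma^2)>\max_{(\mu',M)\in\cS}(\beta_1\mu'+\beta_2M).
\]
Since $\cS$ is compact, the inequality survives a small increase in $\beta_2$, so we may take $\beta_2>0$. Dividing by $\beta_2$ and setting $c=-\beta_1/(2\beta_2)$ gives $(\mu-c)^2+\sigma^2>\Gamma(c)$.
\end{proof}

\begin{lemma}[From Included Units to the T-PATE]\label{lem:I}
Fix the distribution of the included units, with $(\mu_0,\sigma_0)=(\mu,\sigma)$. Let the potential outcomes of the omitted units vary subject to Definition~\ref{def:model}. Then $\theta$ ranges exactly over $I(\mu,\sigma)$. This interval contains $\mu$ and is nondecreasing in $\sigma$. For bounded outcomes, its endpoints are Lipschitz functions on $[-1,1]\times[0,1]$.
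\end{lemma}

\begin{proof}
We have $\theta=q\mu+p\mu_1$ and $\var_Q(\tau)=q\sigma^2+p\sigma_1^2+pq(\mu_1-\mu)^2$. The last term is the variance explained by $V$, and equals $q(\theta-\mu)^2/p$. Hence $R^2_{\tau\sim V}\le\rho$ is equivalent to
\begin{equation}\label{eq:R2}
(1-\rho)\,q(\theta-\mu)^2\le\rho p\,(q\sigma^2+p\sigma_1^2).
\end{equation}
This is easiest to satisfy when $\sigma_1^2$ is as large as allowed.

For unbounded outcomes, every pair $(\mu_1,\sigma_1)$ is possible. Substituting $\sigma_1^2=C\sigma^2$ in \eqref{eq:R2} gives $|\theta-\mu|\le\kappa\sigma$. The cases $\rho\in\{0,1\}$ and $C=\infty$ agree with our conventions.

For bounded outcomes, $\tau\in[-1,1]$. The possible pairs are those with $|\mu_1|\le1$ and $\sigma_1^2\le1-\mu_1^2$ \citep{bhatia2000}. Each is attained by mixing a point mass at $\mu_1$ with the distribution on $\{-1,1\}$ that has mean $\mu_1$, and taking $Y(1)=\tau_+$ and $Y(0)=(-\tau)_+$. Thus $\theta$ is attainable exactly when $|\theta-q\mu|\le p$ and \eqref{eq:R2} holds with $\sigma_1^2=\min\{C\sigma^2,1-\mu_1^2\}$, where the first entry is dropped if $C=\infty$. The first entry gives $|\theta-\mu|\le\kappa\sigma$ as before. With the second, $\var_Q(\tau)=q(\mu^2+\sigma^2)+p-\theta^2$, and \eqref{eq:R2} becomes
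\[
\nu\theta^2-2q\mu\theta+q\mu^2-\rho p\{q(\mu^2+\sigma^2)+p\}\le0 .
\]
The roots of this quadratic are \eqref{eq:thetapm}.

The value $\theta=\mu$ satisfies all the constraints, and increasing $\sigma$ relaxes them. For $|\mu|\le1$, the radicand in \eqref{eq:thetapm} is at least $\rho^2p^2$, and it vanishes identically if $\rho=0$. This gives the Lipschitz property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Part 1: The moment set.} Let
\[
\cS=\big\{\big(\E(hD)/q,\ \E(hD^2)/q\big):h\in\cH\big\}.
\]
Since $D^2$ is integrable, $\cS$ is compact and convex. For $h\in\cH$ we have $\E[h(D-c)^2]=\E[hg_c]$, so Lemma~\ref{lem:known}(b) gives $G(c)=\max_{(\mu,M)\in\cS}(M-2c\mu+c^2)$. By Lemma~\ref{lem:disc}, $(\mu,\sigma)\in K$ if and only if $\sigma\ge0$ and there is $h\in\cH$ such that, under the density $h/q$, the variable $D$ has mean $\mu$ and variance at least $\sigma^2$. In particular $K$ is nonempty. It is compact and convex, being an intersection of half-discs.

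\medskip\noindent\textbf{Part 2: Validity.} Take $(P,Q)$ in the model with the given observed law, and let $h(x)=Q(V=0\mid X=x)$. Then $h\in\cH$. Assumption~\ref{as:main} and Lemma~\ref{lem:known}(a), applied conditionally on $X$, give
\[
(\mu_0-c)^2+\sigma_0^2=\frac1q\,\E\big[h(X)\,\E_P\{(\tau-c)^2\mid X\}\big]\le\frac1q\,\E[h(X)g_c(X)]\le G(c)
\]
for every $c$. Hence $(\mu_0,\sigma_0)\in K$, and $\theta\in I(\mu_0,\sigma_0)$ by Lemma~\ref{lem:I}.

\medskip\noindent\textbf{Part 3: Sharpness.} Let $(\mu,\sigma)\in K$ and $\theta\in I(\mu,\sigma)$, and choose $h$ as in Part 1. In the experiment, draw $X\sim P_X$ and an independent uniform $\xi$, and set
\begin{equation}\label{eq:coupling}
Y(1)=F_1^{-1}(\xi\mid X),\qquad Y(0)=F_0^{-1}(1-\xi\mid X).
\end{equation}
In the target, draw $X\sim Q_X$ and set $V=0$ with probability $h(X)$. Generate the outcomes of included units by \eqref{eq:coupling}, again with an independent uniform $\xi$. This reproduces the observed law, satisfies Assumption~\ref{as:main}, and has $Q(V=1)=p$, $\mu_0=\mu$ and $\sigma_0\ge\sigma$. Thus $\theta\in I(\mu_0,\sigma_0)$, and Lemma~\ref{lem:I} supplies outcomes for the omitted units that yield this value of $\theta$. This proves \eqref{eq:main}.

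The first coordinates of $K$ form an interval, and each $I(\mu,\sigma)$ is an interval containing $\mu$. The union in \eqref{eq:main} is therefore an interval. If $\kappa<\infty$ or outcomes are bounded, the endpoints of $I$ are continuous on $K$, so the union is compact. This proves (b). The case $\kappa=\infty$ of (a) is immediate.

\medskip\noindent\textbf{Part 4: The endpoints.} Let outcomes be unbounded and $\kappa<\infty$. For $\sigma\ge0$,
\[
\mu+\kappa\sigma=\inf_{c\in\R}\Big\{c+\sqrt{(1+\kappa^2)\{(\mu-c)^2+\sigma^2\}}\Big\}.
\]
Indeed, the Cauchy--Schwarz inequality bounds the square root below by $\mu-c+\kappa\sigma$. Equality holds at $c=\mu-\sigma/\kappa$ if $\kappa>0$, and in the limit $c\to-\infty$ if $\kappa=0$. Similar scalar dual forms appear in distributionally robust optimization \citep{duchi2021}. It follows that
\[
U=\max_{(\mu,M)\in\cS}\ \inf_{c\in\R}f(\mu,M,c),\qquad f(\mu,M,c)=c+\sqrt{(1+\kappa^2)(M-2c\mu+c^2)}.
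\]
The function $f$ is continuous and concave in $(\mu,M)$. It is convex in $c$ because $M\ge\mu^2$ on $\cS$. For a continuous concave--convex function on a product of convex sets, one of them compact, the two optimizations may be exchanged \citep{sion1958}. This gives the formula for $U$ in \eqref{eq:LU}, whose objective is a maximum of convex functions. Replacing $D$ by $-D$ gives $L$.

If the infimum in \eqref{eq:LU} is attained at $c$ and $(\mu,M)$ attains $U$, then $U\le f(\mu,M,c)\le\max_\cS f(\cdot,c)=U$. The corresponding $h$ therefore maximizes $\E(hg_c)$, which justifies the remark after the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}

Let $Z\ge0$ be integrable, and let $\ell\in[1/\Lambda,\Lambda]$ have mean one. Then $\E(\ell Z)\le\lambda+\E\psi(Z-\lambda)$ for every $\lambda$. Equality holds if $\lambda$ is a $\Lambda/(1+\Lambda)$ quantile of $Z$ and $\ell$ equals $\Lambda$ above $\lambda$ and $1/\Lambda$ below it, with the constant value on ties that gives mean one. This is the quantile argument of \citet{dorn2023}. Applied at each $x$, it shows that $g_c^\Lambda(x)$ is the maximum of $\int\ell(u)\{D(x,u)-c\}^2du$ over such $\ell$. The maximizer is jointly measurable in $(x,u)$, since conditional quantiles are measurable.

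Replace $\cH$ by the set of functions $k(x,u)$ for which $h(x)=\int_0^1k(x,u)\,du$ satisfies
\[
\underline h\le h\le\overline h,\qquad \E h=q,\qquad h/\Lambda\le k\le\Lambda h .
\]
This set is nonempty, convex, bounded and weak-$*$ closed. The maximum of $\E[k(D-c)^2]/q$ over it is $G^\Lambda(c)$. Part 1 of the preceding proof therefore applies.

For Part 2, note that $t\mapsto\psi\{(t-c)^2-\lambda\}$ is convex. The inequality above and Lemma~\ref{lem:known}(a) give, for every $\lambda$,
\[
\E_Q\{(\tau-c)^2\mid X,V=0\}\le\lambda+\E_P\big[\psi\{(\tau-c)^2-\lambda\}\mid X\big]\le\lambda+\E\big[\psi\{(D-c)^2-\lambda\}\mid X\big].
\]
The left side is thus at most $g_c^\Lambda(X)$, and $(\mu_0-c)^2+\sigma_0^2\le G^\Lambda(c)$.

In Part 3, draw $\xi$ for included target units from the density $k(X,\cdot)/h(X)$. The conditional density of $\tau$ relative to the experiment is a conditional expectation of $k/h$, so it lies in $[1/\Lambda,\Lambda]$. The rest of the proof is unchanged. \qed

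\subsection{Proof of Proposition~\ref{prop:harmless}}

The choice $h=q$ gives $(\tau_w,\bar\sigma)\in K$, which proves the inclusion. If $m$ and $s$ are constant, every $h\in\cH$ gives these same moments, so equality holds.

Conversely, suppose that $U=\tau_w+\kappa\bar\sigma$. For bounded $f(X)$ with mean zero, $h=q+\varepsilon f$ belongs to $\cH$ when $|\varepsilon|$ is small. The derivative of the corresponding value of $\mu+\kappa\sigma$ at $\varepsilon=0$ is
\[
\frac{\E(fD)}q+\frac{\kappa}{2q\bar\sigma}\big\{\E(fD^2)-2\tau_w\E(fD)\big\}=\frac{\kappa}{2q\bar\sigma}\,\E(fg_c),\qquad c=\tau_w-\bar\sigma/\kappa .
\]
It must vanish for every $f$, so $g_c(X)$ is almost surely constant. Likewise, $L=\tau_w-\kappa\bar\sigma$ makes $g_{c'}(X)$ constant for $c'=\tau_w+\bar\sigma/\kappa$. Since $g_c-g_{c'}$ equals $2(c'-c)m$ plus a constant, $m$ is constant. Hence so is $s$. \qed

\subsection{Proof of Theorem~\ref{thm:summary}}

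If $r=0$, then $\cH=\{\one_A\}$ and $B=\kappa\bar\sigma$. The bound holds, with equality at both endpoints for unbounded outcomes. Let $r>0$. Take $h\in\cH$, and let $\mu$ and $\sigma$ be the mean and standard deviation of $D$ under the density $h/q$.

Condition on $X\in A$. Draw a Bernoulli variable $Z$ with $\Pr(Z=1\mid X,\xi)=h(X)$, so that $\Pr(Z=1)=1-r$. Let
\[
b^2=\var\{\E(D\mid Z)\}=\frac{1-r}{r}(\mu-\tau_w)^2,\qquad b\ge0 .
\]
Since $\E(D\mid Z)=\E\{m(X)\mid Z\}$, we have $b^2\le\eta\bar\sigma^2$. The law of total variance gives $(1-r)\sigma^2\le\bar\sigma^2-b^2$. By Theorem~\ref{thm:main}, it suffices to bound
\begin{equation}\label{eq:bmax}
|\mu-\tau_w|+\kappa\sigma\le\max_{0\le b\le\bar\sigma\sqrt\eta}\frac{\sqrt r\,b+\kappa\sqrt{\bar\sigma^2-b^2}}{\sqrt{1-r}} .
\end{equation}
The numerator is concave in $b$, and its maximum over $[0,\bar\sigma]$ is at $b^2=\bar\sigma^2r/(r+\kappa^2)$. Hence the right side equals $B$, and it is nondecreasing in $\bar\sigma$ and $\eta$. For $h\in\cH^*$, the same argument applies with only the constraint $b\le\bar\sigma$. This proves the claim about $[L^*,U^*]$ in Section 4.2.

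For optimality, let $b$ attain the maximum in \eqref{eq:bmax}. Let $X$ take the values $0,1,2,3$ with target probabilities $p_0,\ p-p_0,\ q/2,\ q/2$, and let $P_X$ have support $\{1,2,3\}$. Set $Y(0)=0$, so that $D$ has the conditional distribution of $Y(1)$. With an independent symmetric sign $\varepsilon$, set
\[
Y(1)=
\begin{cases}
\tau_w-b\sqrt{\dfrac{1-r}{r}}&\text{if }X=1,\\[10pt]
\tau_w+b\sqrt{\dfrac{r}{1-r}}+(-1)^X\sqrt{\dfrac{\eta\bar\sigma^2-b^2}{1-r}}+\varepsilon\,\bar\sigma\sqrt{\dfrac{1-\eta}{1-r}}&\text{if }X\in\{2,3\}.
\end{cases}
\]
Given $X\in A$, the mean is $\tau_w$, the variance of $m(X)$ is $\eta\bar\sigma^2$, and the total variance is $\bar\sigma^2$. The choice $h=\one\{X\ge2\}$ gives $\mu=\tau_w+b\sqrt{r/(1-r)}$ and $\sigma^2=(\bar\sigma^2-b^2)/(1-r)$. Hence $U=\tau_w+B$. Reflecting $Y(1)$ about $\tau_w$ gives $L=\tau_w-B$. \qed

\subsection{Proof of Proposition~\ref{prop:orv}}

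Set $p=\rho=v$, $C=1$ and $z=v/(1-v)$. Then $r=v$ and $\kappa=z$. By \eqref{eq:bmax},
\[
\frac{B}{\bar\sigma}=\max_{0\le t\le\sqrt\eta}\Big\{t\sqrt z+z\sqrt{(1+z)(1-t^2)}\Big\},
\]
which increases continuously and strictly from $0$ to $\infty$ with $z$. By \eqref{eq:B}, it equals $\sqrt{z+z^2+z^3}$ if $\eta(1+z+z^2)\ge1$, and the left side of \eqref{eq:eta} otherwise.

If $b^*\in\Theta(v,v,1)$, then $B\ge a\bar\sigma$. Thus $z$ is at least the solution of $B=a\bar\sigma$, which is smallest when $\eta=1$. If the root of \eqref{eq:cubic} has $\eta(1+z+z^2)<1$, then $B<a\bar\sigma$ there. The solution then solves \eqref{eq:eta}: otherwise it would be a second, larger root of \eqref{eq:cubic}. At the solution, the extremal law of Theorem~\ref{thm:summary} has $b^*$ as an endpoint, so the bounds are attained. The case $a=0$ is trivial. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}

Let $\cS^*$ and $K^*$ be defined as $\cS$ and $K$, with $\cH^*$ and $G^*$ in place of $\cH$ and $G$. Part 1 of the proof of Theorem~\ref{thm:main} applies to them. Write $u(\mu,\sigma)$ for the upper endpoint of $I(\mu,\sigma)$. Since $u$ is nondecreasing in $\sigma$, there is $h^*\in\cH^*$ under which the mean and standard deviation $(\mu^*,\sigma^*)$ of $D$ satisfy $u(\mu^*,\sigma^*)=U^*$. We treat upper endpoints, as lower endpoints are symmetric.

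\medskip\noindent\textbf{Part 1: Proof of (a).} Partition $A$ into $N$ Borel cells, each of $P_X$-measure $1/N$, and let $j(x)$ be the cell containing $x$. Draw independent uniform variables $\xi_1,\dots,\xi_N$. Given these, we construct a pair $(P_N,Q_N)$ in the model. In the experiment and among included units, define the outcomes by \eqref{eq:coupling} with $\xi$ replaced by $\xi_{j(X)}$. They are then deterministic functions of $X$.

Let $h_N(x)=h^*(x,\xi_{j(x)})$ on $A$, and $h_N=0$ elsewhere. For $k=0,1,2$, put
\[
Z_k=\int_Ah_N(x)\,D(x,\xi_{j(x)})^k\,Q_X(dx).
\]
Each $Z_k$ is a sum of $N$ independent terms bounded by $W/N$ in absolute value. Its mean is $\E(h^*D^k)$ and its variance is at most $W^2/N$.

We adjust $h_N$ to have integral exactly $q$. If $Z_0\ge q$, multiply it by $q/Z_0$. Otherwise, add $(\one_A-h_N)(q-Z_0)/(1-p_0-Z_0)$. The adjusted function lies in $\cH$ and differs from $h_N$ by $|Z_0-q|$ in $L^1(Q_X)$. Use it as $Q_N(V=0\mid X)$. The included units then have $(\mu_0,\sigma_0)\to(\mu^*,\sigma^*)$ in probability as $N\to\infty$. By Lemma~\ref{lem:I}, we can choose the omitted units so that the T-PATE is $\theta_N=u(\mu_0,\sigma_0)$. Hence $\theta_N\to U^*$ in probability.

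Now draw $n$ experimental observations from $P_N$. With probability at least $1-n^2/N$, their covariates lie in distinct cells. Given such covariates, the variables $\xi_{j(X_i)}$ are independent and uniform. After averaging over $\xi_1,\dots,\xi_N$, the distribution of the data is therefore within total variation distance $n^2/N$ of its distribution under the original observed law.

Honesty holds for every value of $(\xi_1,\dots,\xi_N)$. Averaging gives, for every $\varepsilon>0$,
\[
1-\alpha\le\Pr(\hat U\ge U^*-\varepsilon)+\frac{n^2}{N}+\Pr(\theta_N<U^*-\varepsilon),
\]
where the first probability is under the original observed law. Let $N\to\infty$ and then $\varepsilon\downarrow0$.

\medskip\noindent\textbf{Part 2: The interval in (b).} Choose nested finite Borel partitions of $A$, indexed by $n$, that together generate its Borel sets. Let the $n$th partition have $J_n$ cells, with $J_n/n\to0$, and ignore $Q_X$-null cells. For a cell $A_j$ of mass $q_j=Q_X(A_j)$, let $F_{tj}(y)=\E\{F_t(y\mid X)\mid X\in A_j\}$. The statistic
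\[
\hat H_{tj}(y)=\frac1{ne_t}\sum_{i=1}^nw(X_i)\,\one\{X_i\in A_j,\ T_i=t,\ Y_i\le y\}
\]
has mean $q_jF_{tj}(y)$ and variance at most $Wq_j/(ne_t)$. Let $\hat F_{tj}$ be the distribution function on $[0,1]$ that equals $\min\{1,\hat H_{tj}/q_j\}$ on $[0,1)$. Define $D_n$ and $\hat D$ in the same way as $D$, using $F_{tj}$ and $\hat F_{tj}$ respectively on $A_j$.

Write $\|f\|=\E|\one_Af(X,\xi)|$. The $L^1$ distance between two quantile functions equals that between their distribution functions. Therefore
\[
\|\hat D-D_n\|\le\Delta_n:=\sum_{t,j}\int_0^1|\hat H_{tj}(y)-q_jF_{tj}(y)|\,dy .
\]
With $e=\min(e_0,e_1)$, the Cauchy--Schwarz inequality gives $\E\Delta_n\le2\sqrt{WJ_n/(ne)}$. Changing one observation changes $\Delta_n$ by at most $b=2W/(ne)$. The inequality of \citet{mcdiarmid1989} states that $\Pr(\Delta_n>\E\Delta_n+t)\le\exp\{-2t^2/(nb^2)\}$. Thus $\Delta_n\le\varepsilon_n$ with probability at least $1-\alpha$, where
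\[
\varepsilon_n=2\sqrt{\frac{WJ_n}{ne}}+\frac We\sqrt{\frac{2\log(1/\alpha)}n}.
\]

For a function $f(x,u)$ with values in $[-1,1]$, let $G^*[f]$ and $G[f]$ denote $G^*$ and $G$ computed with $f$ in place of $D$. By Lemma~\ref{lem:known}(b),
\begin{equation}\label{eq:lip}
\big|G^*[f](c)-G^*[f'](c)\big|\le2(1+|c|)\,\|f-f'\|/q,
\end{equation}
and the same holds for $G$. Define
\begin{align*}
\hat G(c)&=G^*[\hat D](c)+2(1+|c|)\,\varepsilon_n/q,\\
\hat K&=\big\{(\mu,\sigma)\in[-1,1]\times[0,1]:(\mu-c)^2+\sigma^2\le\hat G(c)\text{ for all }c\big\}.
\end{align*}
Our interval $[\hat L,\hat U]$ is the union of $I(\mu,\sigma)$ over $\hat K$.

\medskip\noindent\textbf{Part 3: Honesty.} Given $X\in A_j$, the pair in \eqref{eq:coupling} has marginal distributions $F_{1j}$ and $F_{0j}$. Applying Lemma~\ref{lem:known}(a) to the convex function $t\mapsto\{(t-c)^2-\lambda\}_+$ gives $G^*\le G^*[D_n]$. On the event $\Delta_n\le\varepsilon_n$, inequality \eqref{eq:lip} then gives
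\[
G\le G^*\le G^*[D_n]\le\hat G .
\]
On this event $K\subseteq\hat K$, so $\theta\in[\hat L,\hat U]$.

\medskip\noindent\textbf{Part 4: Convergence.} For each $t$ and $y$, martingale convergence gives $F_{t,j(X)}(y)\to F_t(y\mid X)$ in $L^1$ on $A$, where $j(X)$ now indexes the cell of the $n$th partition. Integrating over $y$ shows that $\|D_n-D\|\to0$. Hence
\[
\delta:=2(\|\hat D-D\|+\varepsilon_n)/q\to0\quad\text{in probability}.
\]
By \eqref{eq:lip}, $\hat G(c)\le G^*(c)+\delta(1+|c|)$. The right side is the function $\Gamma$ of Lemma~\ref{lem:disc} for the set $\cS^*+[-\delta/2,\delta/2]\times[-\delta,\delta]$. So for each $(\mu,\sigma)\in\hat K$, there is $h\in\cH^*$ under which $D$ has mean and standard deviation $(\mu',\sigma')$ with
\[
|\mu-\mu'|\le\delta/2,\qquad \sigma^2\le\sigma'^2+\delta+(\mu'^2-\mu^2)\le\sigma'^2+2\delta .
\]
Conversely, the mean and standard deviation $(\mu,\sigma)$ of $\hat D$ under $h^*$ lie in $\hat K$. They satisfy $|\mu-\mu^*|\le\delta/2$ and $|\sigma^2-\sigma^{*2}|\le2\delta$. Since $u$ is Lipschitz and nondecreasing in $\sigma$, these two comparisons give $|\hat U-U^*|=O(\delta+\sqrt\delta)$. This proves (b).

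\medskip\noindent\textbf{Part 5: Proof of (c).} Choose the partitions so that the largest cell diameter $d_n$ also tends to zero. Averaging the continuity restriction within cells gives $\|D_n-D\|\le\beta_n:=\omega(d_n)$. Use
\[
\hat G(c)=G[\hat D](c)+2(1+|c|)(\varepsilon_n+\beta_n)/q .
\]
On the event $\Delta_n\le\varepsilon_n$, inequality \eqref{eq:lip} gives $G\le\hat G$, which proves honesty. Part 4 applies with $\cH$, $\cS$, $G$ and $\varepsilon_n+\beta_n$ in place of $\cH^*$, $\cS^*$, $G^*$ and $\varepsilon_n$. It gives $\hat U\to U$ in probability.

If $A$ is finite, use its points as cells. Then $D_n=D$, we may take $\beta_n=0$, and $\delta=O_p(n^{-1/2})$. If also $s>0$ on $A$, the standard deviation of $D$ under every $h\in\cH$ is at least $\min_As>0$. Differences of order $\delta$ between variances are then differences of order $\delta$ between standard deviations, so $|\hat U-U|=O(\delta)$. \qed

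\end{document}
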